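# Kinematic censorship in an arbitrary curved space-time: a boost-independent bound on collision energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pavlov and Zaslavskii proposed that limits with an infinite centre-of-mass energy $E_{c.m.}$ are never reached. They called this kinematic censorship (KC) and left its proof in a general space-time open. We prove a stronger statement. Let a particle of mass $M_0$ start an arbitrary cascade of decays and collisions in a compact region, under finite forces. Then every collision has $E_{c.m.}\le CM_0$. The constant does not depend on the number of collisions, on the masses, or on the Lorentz factor of the initial particle. This property holds if and only if no inextendible causal curve is imprisoned in a compact set. The proof extends the invariant mass to separated particles in a curved background and bounds its growth rate. The rate is attained in explicit examples. Without a causality assumption, $E_{c.m.}$ can diverge in finite proper time with zero force and zero curvature. Finally, the bound is shown to persist up to a weak null singularity without symmetries, where tidal forces may diverge.

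## 1. Introduction

In flat space-time, all reactions in an isolated system obey one simple limitation: $E_{c.m.}$ cannot exceed the invariant mass of the system. In particular, nothing is gained by boosting the system as a whole. A curved space-time has no conserved total momentum, and this argument is lost. Indeed, near black holes $E_{c.m.}$ can be made arbitrarily large for particles with bounded energies at infinity [1, 2].

The term "kinematic censorship" appeared in [3] for the observation that an infinite $E_{c.m.}$ is nevertheless avoided. Pavlov and Zaslavskii [4] promoted it to a general principle. They traced the obstacles in several scenarios (infinite proper time, infinite force, a potential barrier) and argued that a finite acceleration cannot bring a massive particle to the speed of light. They also posed the problem of proving KC in an arbitrary space-time. Later work confirmed the principle for classes of accelerated trajectories near axially symmetric horizons [5], for the complete Schwarzschild manifold [6], and near inner horizons [7]. These results concern a single collision in a symmetric background.

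The existing tool for sequences of collisions is a quantity linear in the momenta. The energy estimate behind the conservation theorem of Hawking and Ellis ([8], Sec. 4.3) gives $E_{c.m.}\le CE_{\rm tot}$ in a compact region with a time function, where $E_{\rm tot}$ is the initial energy in some frame. A monotone linear quantity was recently used in [9] to control all finite collision networks in the Kerr exterior below a spin threshold. For a parent of mass $M_0$ and Lorentz factor $\gamma$, the energy estimate gives only $E_{c.m.}\le C\gamma M_0$. It says nothing as $\gamma\to\infty$, and it does not reproduce the flat-space limitation.

In this paper we remove the factor $\gamma$ and find exactly the class of space-times in which this is possible. Then we extend the result to singular inner horizons. The method is a sum over *pairs* of particles. Pair functionals are familiar in other fields, for example in Glimm's treatment of shock waves [10], but I am not aware of an earlier use in the present problem.

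We work in the test particle approximation, with $c=1$ and signature $(-+++)$. The space-time is smooth and time-oriented.

## 2. Can gravity turn a boost into collision energy?

Two given momenta at a regular point always have a finite scalar product. The content of KC therefore lies in limits, and it should be formulated as a uniform bound. We first say which processes are allowed.

A particle is a curve $x(\lambda)$ with a nonzero future-directed causal momentum $p=dx/d\lambda$, continuous and piecewise $C^1$. Its mass is given by $m^2=-p\cdot p$, and $d\tau=m\,d\lambda$. We say that the force is *finite, of strength* $\kappa$, if

$$
\frac{Dp}{d\lambda}=f=m^2a+mFp+m^2b,\qquad a\cdot p=0,\quad a\cdot a\le\kappa^2,\quad \|F\|\le\kappa,\quad\|b\|\le\kappa. \tag{1}
$$

Here $F$ is antisymmetric, and $a,F,b$ may be prescribed separately along each world line. The norms refer to a smooth unit timelike field $n$: $\|F\|$ is the sum of the magnitudes of the electric and magnetic parts, and $\|b\|=|b^0|+|\mathbf b|$. On a compact set, a change of $n$ only rescales $\kappa$.

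The first term in (1) is the bounded proper acceleration considered in [4]. The second includes the Lorentz force with a bounded charge-to-mass ratio, for which the proper acceleration grows with the Lorentz factor. The third includes scalar forces that change the mass. Massless particles move freely.

A *cascade* is a finite set of particles joined at vertices, such that no particle is its own ancestor. A vertex may have any number of incoming and outgoing particles with any masses. Momentum is conserved there, and

$$
E_{c.m.}^2=-\Big(\sum_{\rm in}p\Big)^2 .
$$

Any particle may be discarded at any moment. Only the ancestors of a collision affect it, so our bounds also apply to infinite processes in which each collision has finitely many ancestors.

**Definition.** A space-time obeys *strong KC* if for every compact set $\mathcal K$ and every $\kappa$ there is a constant $C$ with the following property. Let a cascade lie in $\mathcal K$, have forces of strength $\kappa$, and descend from one vertex with centre-of-mass energy $M_0$. Then at all its vertices

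$$
E_{c.m.}\le CM_0. \tag{2}
$$

The first vertex can be a collision or the decay of a particle of mass $M_0$. Its velocity is unrestricted.

For free particles in Minkowski space, (2) holds with $C=1$. In a curved background, different fragments are deflected differently. One might expect a fixed fraction of the energy $\gamma M_0$ to become available when they meet again. Under a very weak causality condition this does not happen.

A space-time is called *non-imprisoning* if no future-inextendible causal curve stays in a compact set. All strongly causal space-times, and hence all globally hyperbolic ones, have this property [8, 11].

**Statement 1.** *A space-time obeys strong KC if and only if it is non-imprisoning.*

Sufficiency is proved in Sec. 3 and necessity in Sec. 4. We use two known facts.

(A) In a non-imprisoning space-time, every relatively compact open set is stably causal ([12]; Theorem 1 of [13]). It therefore carries a smooth function with a timelike gradient [14].

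(B) If a space-time without closed timelike curves imprisons a future-inextendible causal curve, then some inextendible null geodesic lies entirely in a compact set (Theorem 3.9 of [11]).

## 3. Invariant mass in a curved space-time

Let $t$ be a smooth function with a timelike gradient, defined near a compact set $\mathcal K$ and increasing to the future. Let $n=-N\nabla t$ be the unit normal to its level surfaces. Choose smooth fields $e_1,\dots,e_D$ orthogonal to $n$ with

$$
g^{\mu\nu}=-n^\mu n^\nu+\sum_A e_A^\mu e_A^\nu .
$$

An orthonormal triad will do if a global one exists. In general, multiply local triads by cutoff functions whose squares add up to one, and take all the resulting fields. Define

$$
E=-n\cdot p,\qquad P_A=e_A\cdot p,\qquad \mathbf v=\mathbf P/E,\qquad \mu=m/E .
$$

The map $p\mapsto\pi=(E,\mathbf P)$ embeds each tangent space isometrically in one auxiliary Minkowski space $\mathbb R^{1,D}$. In particular, $\mu^2+\mathbf v^2=1$.

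Also choose a smooth dimensionless map $\mathbf y$ into a Euclidean space, such that $(t,\mathbf y)$ is an embedding near $\mathcal K$. In a coordinate patch one can take the spatial coordinates divided by a fixed length.

Consider two particles at the same $t$. Quantities of the second one are primed, and $\delta\mathbf v=\mathbf v-\mathbf v'$, and so on. Put

$$
H=EE'-\mathbf P\cdot\mathbf P'+\tfrac12EE'|\delta\mathbf y|^2
=\tfrac12EE'\big(\mu^2+\mu'^2+|\delta\mathbf v|^2+|\delta\mathbf y|^2\big)\ge0, \tag{3}
$$

and

$$
\mathcal M^2(t)=\sum_{i,j}H_{ij}. \tag{4}
$$

The sum runs over all ordered pairs of particles present at time $t$, including $i=j$. If all particles are at one event, $\mathcal M$ is their usual invariant mass.

**Statement 2.** *There is a bounded function $\Lambda(t)$, depending only on the geometry near $\mathcal K$, on the above choices and on $\kappa$, with the following property. For any cascade in $\mathcal K$ with forces of strength $\kappa$ whose initial particles are given at $t_0$, a vertex at time $t$ satisfies*

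$$
E_{c.m.}\le\mathcal M(t-0)\le\mathcal M(t_0)\exp\int_{t_0}^t\Lambda\,dt. \tag{5}
$$

*Proof.* We consider vertices, free motion and forces in turn.

**Vertices.** At fixed positions, $H$ is bilinear in the momenta. Hence (4) does not change at a vertex. Since $H\ge0$, discarding a particle cannot increase it. The terms in which both particles enter a given vertex add up to $E_{c.m.}^2$. This gives the first inequality in (5).

**Free motion.** We have $dt/d\lambda=E/N$, so $\ell=dx/dt=N(n+v_Ae_A)$. The geodesic equation gives

$$
\frac{dE}{dt}=\mathbf G\cdot\mathbf P,\qquad \frac{d\mathbf P}{dt}=\mathbf GE+S\mathbf P,\qquad\frac{d\mathbf y}{dt}=\mathbf U,
$$

where

$$
G_A=-e_A\cdot\nabla_\ell n,\qquad S_{AB}=e_B\cdot\nabla_\ell e_A,\qquad \mathbf U=\ell(\mathbf y).
$$

For a triad, $S$ is antisymmetric. In general it can be replaced by an antisymmetric matrix. Indeed, $Q_{AB}=e_A\cdot e_B$ is a symmetric projector with $Q\mathbf P=\mathbf P$ and $SQ=S$. Also $Q(S+S^T)Q=Q\dot QQ=0$, so $S^TQ=QS^TQ$ is antisymmetric. Therefore

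$$
B=S-S^T+S^TQ \tag{6}
$$

is antisymmetric, and $B\mathbf P=S\mathbf P$.

Now differentiate (3). The terms with $\mathbf G$ in the derivative of $EE'-\mathbf P\cdot\mathbf P'$ combine into $EE'\,\delta\mathbf v\cdot\delta\mathbf G$. By antisymmetry, the terms with $B$ give $EE'$ times

$$
-\mathbf v'\cdot B\mathbf v-\mathbf v\cdot B'\mathbf v'=\mathbf v\cdot\delta B\,\mathbf v'=\delta\mathbf v\cdot\delta B\,\mathbf v' .
$$

Thus $dH/dt=EE'Z$, where

$$
Z=\delta\mathbf v\cdot(\delta\mathbf G+\delta B\,\mathbf v')+\delta\mathbf y\cdot\delta\mathbf U+\tfrac12(\mathbf G\cdot\mathbf v+\mathbf G'\cdot\mathbf v')|\delta\mathbf y|^2. \tag{7}
$$

Every term in (7) is of *second* order in the differences between the particles. This is why the final bound contains no Lorentz factor.

The quantities $\mathbf G,B,\mathbf U$ are affine in $\mathbf v$ with smooth coefficients, and $|\mathbf v|\le1$. Since $(t,\mathbf y)$ is an embedding and $\mathcal K$ is compact, there are constants $k_i$ such that at equal times

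$$
|\delta\mathbf G|+\|\delta B\|\le k_1|\delta\mathbf v|+k_2|\delta\mathbf y|,\qquad
|\delta\mathbf U|\le k_3|\delta\mathbf v|+k_4|\delta\mathbf y|,\qquad|\mathbf G|\le k_5 .
$$

Consequently,

$$
Z\le\Lambda_0\big(|\delta\mathbf v|^2+|\delta\mathbf y|^2\big) \tag{8}
$$

with $\Lambda_0=\max(k_1,k_4+k_5)+(k_2+k_3)/2$. Any $\Lambda_0(t)\ge0$ that satisfies (8) can be used below, and the embedding property is needed only to ensure (8). By (3), free motion gives $dH/dt\le2\Lambda_0H$.

**Forces.** Let $X=X^0(1,\mathbf x)$ be any future-directed causal vector in $\mathbb R^{1,D}$, and put $H_X=-\pi\cdot X$. We claim that the image of the force (1) obeys

$$
|f\cdot X|\le4\kappa E\,H_X. \tag{9}
$$

First,

$$
H_X=EX^0(1-\mathbf v\cdot\mathbf x)\ge\tfrac12EX^0\big(\mu^2+|\mathbf v-\mathbf x|^2\big).
$$

In the rest frame of $\pi$ one finds $|a\cdot X|\le\kappa H_X/m$, a standard inequality for curves of limited acceleration (cf. [15]). The first term of (1) therefore contributes at most $\kappa mH_X\le\kappa EH_X$.

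Let $\boldsymbol{\mathcal E}$ be the electric part of $F$ and $\mathcal B$ its antisymmetric magnetic matrix. The second term contributes

$$
mEX^0\big|(\mathbf v-\mathbf x)\cdot(\boldsymbol{\mathcal E}+\mathcal B\mathbf v)\big|\le\kappa E^2X^0\mu|\mathbf v-\mathbf x|\le\kappa EH_X .
$$

The third contributes at most $\kappa m^2X^0\le2\kappa EH_X$. This proves (9).

Expression (3) equals $H_X$ for the causal vector $X=\big(E'(1+\frac12|\delta\mathbf y|^2),\mathbf P'\big)$. Since $d\lambda=N\,dt/E$, the force on each of the two particles adds at most $4\kappa NH$ to $dH/dt$. Altogether,

$$
\frac{dH}{dt}\le2\Lambda H,\qquad\Lambda=\Lambda_0+4\kappa\max_{\mathcal K}N. \tag{10}
$$

Summing over pairs and integrating between successive vertices gives (5). ∎

In a non-imprisoning space-time, fact (A) supplies $t$ near any compact $\mathcal K$. For a cascade descending from one vertex, $\mathcal M(t_0)=M_0$. As $t$ is bounded on $\mathcal K$, (5) gives (2). This proves sufficiency in Statement 1.

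In a globally hyperbolic space-time, confinement to $\mathcal K$ is automatic. If the initial events lie in a compact set $A_1$ and the collision lies in a compact set $A_2$, all its ancestors lie in the compact set $J^+(A_1)\cap J^-(A_2)$.

Two further consequences are worth noting. Let $d$ be the diameter of $\mathbf y(\mathcal K)$. For two initial particles at different places, (5) gives

$$
E_{c.m.}^2\le C^2\big[m_1^2+m_2^2+(4+d^2)E_1E_2\big].
$$

Thus no cascade in a fixed compact region improves on the fixed-target law $E_{c.m.}\propto\sqrt{E_1}$ by more than a constant factor.

Next, (9) with $X=(1,\mathbf 0)$ and the relation $dm^2/d\lambda=-2m^2\,b\cdot p$ give

$$
\Big|\frac{d\ln E}{dt}\Big|\le k_5+4\kappa N,\qquad\Big|\frac{dm^2}{dt}\Big|\le2\kappa Nm^2. \tag{11}
$$

So the Lorentz factor of a massive particle stays bounded along its world line in $\mathcal K$. This recovers the one-particle conclusion of [4] for all forces (1), without assuming a power law for the velocity.

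## 4. Imprisoned causal curves as accelerators

We now prove necessity in Statement 1. Suppose that a future-inextendible causal curve stays in a compact set. We construct cascades with fixed $\mathcal K$ and $\kappa$ and unbounded $E_{c.m.}/M_0$.

**Case 1: there is a closed timelike curve through a point $x$.** Take a unit future timelike vector $u$ and a unit vector $e\perp u$ at $x$. Put $u_\pm=u\cosh1\pm e\sinh1$. There are smooth timelike loops that leave $x$ with velocity $u$ and return with velocities $u_\pm$. To obtain them, take short segments with these tangents, join them using the openness of the relation $\ll$, and round the corners. The two loops are compact and have bounded acceleration.

Let a particle of mass $M$ and velocity $u$ split into halves that follow the two loops and merge on return. The new particle has velocity $u$ and mass $M\cosh1$. Repeating this violates (2).

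**Case 2: there are no closed timelike curves.** By (B), an inextendible null geodesic $\gamma_0$ lies in a compact set. Let $\mathcal K_1$ be a compact neighborhood of this set and $\mathcal K$ a compact neighborhood of $\mathcal K_1$. Choose $\varepsilon>0$ so small that every causal geodesic $\gamma(s)$ starting in $\mathcal K_1$ with $-n\cdot\dot\gamma(0)=\varepsilon$ stays in the interior of $\mathcal K$ for $0\le s\le1$. These initial data form a compact set, and all estimates below are uniform on it.

We build one step that increases the rest mass of a sufficiently fast particle by a fixed factor. Let $\gamma$ be such a geodesic with $\dot\gamma^2=-\theta^2$, where $\theta>0$ is small. At $s=0$ take $w=n$ and a unit vector $e$ orthogonal to $n$ and $\dot\gamma$. Transport $w$ and $e$ in parallel along $\gamma$. Consider the detour

$$
c(s)=\exp_{\gamma(s)}\big(\theta\varphi(s)\,e+\theta^2\chi(s)\,w\big). \tag{12}
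$$

The scaling is that of the Penrose limit [16]. We take $\varphi(s)=\rho\,\Phi((s-1)/\rho)$ with a small constant $\rho$. The fixed smooth function $\Phi$ vanishes for arguments below $-1$ and has $\Phi(0)=0$, $\dot\Phi(0)=1$.

The square $\dot c^2$ is a smooth function of $\theta\varphi,\theta\dot\varphi,\theta^2\chi,\theta^2\dot\chi$. Its term linear in these variables is $2\dot\gamma\cdot(\theta\dot\varphi e+\theta^2\dot\chi w)=-2\varepsilon\theta^2\dot\chi$. Therefore

$$
-\dot c^2/\theta^2=1+2\varepsilon\dot\chi-\omega(s)+O(\theta). \tag{13}
$$

Here $\omega$ is a quadratic form in $\varphi,\dot\varphi$ with bounded coefficients, and the remainder is smooth in all its arguments. The function $\omega$ is bounded uniformly in $\rho$ and vanishes for $s<1-\rho$.

We require $\dot c^2=-\nu\theta^2$ with a constant $\nu$, and $\chi(0)=\chi(1)=0$. At $\theta=0$ the solution of this problem is

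$$
2\varepsilon\dot\chi=\nu-1+\omega,\qquad\nu=1-\int_0^1\omega\,ds=1+O(\rho).
$$

Equation (13) can be solved for $\dot\chi$, and at $\theta=0$ we have $\partial\chi(1)/\partial\nu=1/(2\varepsilon)\ne0$. By the implicit function theorem, a solution exists for all small $\theta$, with $\chi$ bounded in $C^2$ at fixed $\rho$. So $c$ is a timelike curve with the same endpoints as $\gamma$.

The force along $c$ is finite uniformly in $\theta$. Indeed, $A=D\dot c/ds$ has components of order $\theta$ and satisfies $A\cdot\dot c=0$. A particle of constant mass $m$ on $c$ has $p=m\dot c/(\theta\sqrt\nu)$. Hence

$$
f=\frac{m^2A}{\nu\theta^2}=mFp,\qquad F^{\mu\sigma}=\frac{A^\mu n^\sigma-n^\mu A^\sigma}{\theta\sqrt\nu\;(n\cdot\dot c)} ,
$$

and $\|F\|\le\kappa$ with $\kappa$ independent of $\theta$.

At the endpoints, $\dot c=\dot\gamma+\theta\dot\varphi e+\theta^2\dot\chi w$ and $\omega=\dot\varphi^2$. The relative Lorentz factor of the two curves there is

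$$
\frac{1+\varepsilon\dot\chi}{\sqrt\nu}=\frac{1+\nu+\dot\varphi^2}{2\sqrt\nu}+O(\theta).
$$

Fixing a small $\rho$ and then taking $\theta$ small, we make it as close as we wish to $1$ at $s=0$ and to $3/2$ at $s=1$.

Let a particle of mass $M$, moving along $\dot\gamma(0)$, decay into three fragments. Two have mass $0.48M$ and follow $\gamma$ and $c$. The third takes the remaining momentum and is discarded. This momentum is future timelike because the initial relative Lorentz factor is close to $1$. At $s=1$ the first two fragments merge. Their $E_{c.m.}$ is close to $0.48\sqrt5\,M$ and thus exceeds $1.05M$.

The direction of the new particle differs from that of $\dot\gamma(1)$ by $O(\theta)$, and its own parameter $\theta$ is $O(\theta)$. So the step can be repeated. Start on $\gamma_0$, with a direction that tends to that of $\gamma_0$ as $\theta\to0$. For any fixed $j$, the first $j$ steps then converge to successive segments of $\gamma_0$. For a small enough initial $\theta$, all of them start in $\mathcal K_1$ and lie in $\mathcal K$. They give $E_{c.m.}>1.05^jM_0$, with $\mathcal K$ and $\kappa$ independent of $j$. This completes the proof of Statement 1. ∎

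The converse does use forces. In flat space with periodic time, total momentum is conserved, and free particles obey (2) with $C=1$. The next Section shows that the causality assumption still cannot be dropped for free particles.

## 5. Explicit examples: the bound is attained

Consider the metric

$$
ds^2=-dt^2+\sum_{A=1}^3a_A^2(t)\,dx_A^2,\qquad h_A=\dot a_A/a_A .
$$

In the natural triad, $G_A=-h_Av_A$ and $B=0$. These do not depend on position, so we may take $\mathbf y=0$. Then $Z=-\sum h_A(\delta v_A)^2$, and for free particles (5) holds with

$$
\Lambda=\max(0,-h_1,-h_2,-h_3).
$$

Suppose that $x_1$ is periodic and that this direction contracts fastest. Let a particle at rest decay into two photons moving along $x_1$. When they meet again,

$$
E_{c.m.}=M_0\,\frac{a_1(t_0)}{a_1(t)}=M_0\exp\int_{t_0}^t\Lambda\,dt .
$$

Thus (5) is an equality, and no cascade does better.

In particular, take $a_1=-t$ and $a_2=a_3=1$ for $t<0$. This is the flat Misner space ([17]; [8], Sec. 5.8). It extends analytically across $t=0$, where there are closed null geodesics. In the extension, the set $-1\le t<0$, $x_2=x_3=0$ has compact closure.

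Let two free particles of mass $m$ leave one event at $t=-1$ with conserved momenta $\pm k\neq0$ along $x_1$. Then

$$
\frac{dx_1}{dt}=\pm\frac{k}{|t|\sqrt{m^2t^2+k^2}} .
$$

The integral diverges as $t\to0$, so the particles meet infinitely many times, with

$$
E_{c.m.}=2\sqrt{m^2+k^2/t^2}\to\infty .
$$

Their total proper times are less than $1$. Hence finite proper time, finite force and finite tidal force together do not keep $E_{c.m.}$ bounded.

Finally, the separation term in (3) cannot be omitted in general. In the Einstein static universe, let two photons of energy $E$ leave the equator of a great two-sphere due north, at longitudes differing by a small angle $\alpha$. Choose a smooth triad with one leg pointing north along the initial arc. Initially $EE'-\mathbf P\cdot\mathbf P'=0$, but the photons collide at the pole with $E_{c.m.}=2E\sin(\alpha/2)$. This is exactly of the order $E|\delta\mathbf y|$ allowed by (5).

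## 6. Variable mass and unbounded acceleration

An example in [4] has the action $-\int m_*\,d\tau$, where $m_*=m-q\psi$ and $\psi$ is a background scalar field. The acceleration diverges where $m_*$ vanishes, and (1) fails there. Such cases are covered by a small extension of Statement 2.

Add an arbitrary term $r$ to the force (1), assuming that the momenta remain future causal. Let

$$
W=\sum_i\int\|r_i\|\,d\lambda
$$

be the total additional impulse. A particle injected after $t_0$ is counted as an impulse $E+|\mathbf P|$. By (10), (11) and the bilinearity of (3), the total energy $E_{\rm tot}=\sum E_i$ and $\mathcal M$ obey

$$
dE_{\rm tot}\le(k_5+4\kappa\max N)E_{\rm tot}\,dt+dW,
$$

$$
d\mathcal M^2\le2\Lambda\mathcal M^2dt+(2+d^2)E_{\rm tot}\,dW .
$$

Integrating the first inequality and substituting into the second, we obtain, with a new constant,

$$
E_{c.m.}^2\le C\big[\mathcal M^2(t_0)+E_{\rm tot}(t_0)\,W+W^2\big]. \tag{14}
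$$

For the scalar particle, $p=m_*u$ and $Dp/d\tau=q\nabla\psi$. Hence $W\le\max_{\mathcal K}\|\nabla\psi\|\sum_i|q_i|\tau_i$, where the $\tau_i$ are the elapsed proper times. This stays finite as $m_*\to0$. So a finite impulse is enough to bound $E_{c.m.}$, even if the acceleration diverges.

## 7. Black and white holes with regular horizons

Statement 2 does not distinguish a regular horizon from any other place. Consider a stationary black hole with a function $t$ whose gradient is timelike across the future horizon and which is shifted by the Killing flow. For the Kerr–Newman metric, ingoing Kerr–Schild time has these properties in any range $r_1\le r\le r_2$ with $r_1>0$ and $r_1\ge r_-$.

Take the region swept out by a compact piece of a slice, and choose $n,e_A,\mathbf y$ invariant under the flow. Then $\Lambda$ is a constant. For any cascade in this region, a collision with energy $E_{c.m.}$ requires a time

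$$
t-t_0\ge\Lambda^{-1}\ln\frac{E_{c.m.}}{\mathcal M(t_0)}. \tag{15}
$$

This holds for extremal and nonextremal horizons, with any finite forces and any number of intermediate collisions. Axial symmetry is not needed. The unbounded energies of [2] are compatible with (15), since the required time is unbounded too.

The same reasoning applies to a compact neighborhood of a portion of a white hole horizon, of a bifurcation surface, or of a smooth inner horizon, provided it carries a time function with timelike gradient. In a non-imprisoning space-time with forces of fixed strength, a family of scenarios with $E_{c.m.}\to\infty$ must either leave every compact set or have unbounded input on the right-hand side of (14).

## 8. Collisions near a singular inner horizon

In a perturbed black hole, the Cauchy horizon is expected to become a weak null singularity: the metric remains continuous while the curvature diverges [18–21]. Statement 2 then gives no uniform bound, since its constants can diverge.

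It is known that spherically symmetric dust reaches such a singularity with bounded velocity and density, whereas the density of a stiff fluid blows up [22]. For collisionless matter, a bounded stress tensor was obtained without symmetry in [23]. We show that the boost-independent bound (2) survives for arbitrary cascades.

Take the metric in double null form,

$$
ds^2=-2\Omega^2du\,dv+\gamma_{ab}(dx^a-\beta^adv)(dx^b-\beta^bdv). \tag{16}
$$

Here $0\le u\le u_0$, $v_0\le v<0$, and $x$ runs over a closed surface $\Sigma$. The metric is smooth for $v<0$. In a finite atlas of $\Sigma$ we assume the following.

(i) The functions $\Omega^{\pm1},\gamma_{ab},\gamma^{ab},\beta^a$ and their derivatives in $(u,x)$ up to second order are bounded.

(ii) The functions $\partial_v\Omega$, $\partial_v\gamma_{ab}$ and their first derivatives in $(u,x)$ are bounded by a continuous function $\sigma(v)\ge1$ with $\int_{v_0}^0\sigma\,dv<\infty$.

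The characteristic rate for weak null singularities, $\sigma\sim|v|^{-1}|\ln|v||^{-s}$ with $s>1$ [20], is allowed. No bound on second derivatives in $v$ is imposed, so tidal forces may diverge. Conditions (i) and (ii) are hypotheses here; we do not derive them from the field equations.

Introduce the null vectors

$$
L=\partial_v+\beta^a\partial_a,\qquad Y=\Omega^{-2}\partial_u=-\nabla v .
$$

They satisfy $L\cdot Y=-1$ and $\nabla_YY=0$. Energies and the norms in (1) now refer to $n=(L+Y)/\sqrt2$.

**Statement 3.** *Under (i) and (ii), for each $\kappa$ the bound (2) holds with one constant in the whole region (16), arbitrarily close to $v=0$. For a cascade with arbitrary initial particles in this region, $E_{c.m.}$ is at most a constant times the sum of their initial energies.*

*Proof.* We compare particles at equal $v$, so that the singular coefficients never have to be differentiated across the horizon.

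Choose fields $e_A$ tangent to $\Sigma$ with $\sum e_A^ae_A^b=\gamma^{ab}$. They are obtained by Gram–Schmidt orthonormalization in the charts, with cutoffs depending only on $x$. Write

$$
p=JL+P_Ae_A+KY,\qquad J=\frac{dv}{d\lambda}\ge0,\qquad K=\Omega^2\frac{du}{d\lambda}\ge0,\qquad m^2=2JK-\mathbf P^2,
$$

where $P_A=e_A\cdot p$. First suppose that $J>0$ for all particles. Put

$$
\mathbf V=\mathbf P/J,\qquad\mu=m/J,\qquad z=K/J=\tfrac12(\mathbf V^2+\mu^2),\qquad\ell=L+V_Ae_A+zY .
$$

**Equations of motion.** For free particles,

$$
\frac{dJ}{dv}=\alpha J+\boldsymbol\zeta\cdot\mathbf P,\qquad
\frac{dK}{dv}=-\alpha K+\boldsymbol\eta\cdot\mathbf P,\qquad
\frac{d\mathbf P}{dv}=J\boldsymbol\eta+K\boldsymbol\zeta+B\mathbf P. \tag{17}
$$

Here $\alpha=-L\cdot\nabla_\ell Y$, $\zeta_A=-e_A\cdot\nabla_\ell Y$, $\eta_A=-e_A\cdot\nabla_\ell L$, and the antisymmetric matrix $B$ is defined as in (6).

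By the Koszul formula, a coefficient $X_1\cdot\nabla_{X_2}X_3$ is expressed through commutators and derivatives of scalar products of the same three fields. Derivatives in $v$ occur only in

$$
L\cdot[Y,L],\qquad e_B\cdot[L,e_A],\qquad L(e_A\cdot e_B).
$$

So only the triples $(L,L,Y)$ and $(L,e,e)$, in any order, can be singular.

Let $\mathbf y$ consist of $u$ and a fixed embedding of $\Sigma$ in a Euclidean space. Denote by $[1]$ or $[\sigma]$ a coefficient whose size and whose Lipschitz constant in $\mathbf y$ at fixed $v$ are $O(1)$ or $O(\sigma)$, respectively. By (i) and (ii),

$$
\begin{aligned}
\boldsymbol\eta&=[1]+[\sigma]\mathbf V+[1]z, &\qquad \alpha,\ B&=[\sigma]+[1]\mathbf V+[1]z,\\
\boldsymbol\zeta&=[1]+[1]\mathbf V, & d\mathbf y/dv&=[1]+[1]\mathbf V+[1]z .
\end{aligned} \tag{18}
$$

There is no term with $z$ in $\boldsymbol\zeta$ because $\nabla_YY=0$.

**The pair function.** In place of (3), take the bilinear expression

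$$
H=JK'+KJ'-\mathbf P\cdot\mathbf P'+\tfrac12(JJ'+JK'+KJ')|\delta\mathbf y|^2=\tfrac12JJ'h, \tag{19}
$$

where

$$
h=\mu^2+\mu'^2+|\delta\mathbf V|^2+\Gamma|\delta\mathbf y|^2,\qquad\Gamma=1+z+z' .
$$

It is nonnegative and equals $-p\cdot p'$ for particles at the same event. Below, $\lesssim$ means an inequality up to a constant depending only on the bounds in (i), (ii) and on $\kappa$. From the definitions,

$$
|\mathbf V|,|\mathbf V'|\lesssim\Gamma^{1/2},\quad|\delta\mathbf V|\le h^{1/2},\quad|\delta\mathbf y|\le(h/\Gamma)^{1/2},\quad|\delta z|\lesssim(\Gamma h)^{1/2}.
$$

Inserting these in (18) gives

$$
|\delta\boldsymbol\eta|\lesssim(\sigma+\Gamma^{1/2})h^{1/2},\qquad
|\delta\alpha|+\|\delta B\|\lesssim(\sigma+\Gamma)(h/\Gamma)^{1/2},
$$

$$
|\delta\boldsymbol\zeta|\lesssim h^{1/2},\qquad|d\,\delta\mathbf y/dv|\lesssim(\Gamma h)^{1/2}.
$$

By (17), the derivative of $JK'+KJ'-\mathbf P\cdot\mathbf P'$ is $JJ'$ times

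$$
\delta\boldsymbol\eta\cdot\delta\mathbf V-\delta\alpha\,\delta z+\delta\mathbf V\cdot\delta B\,\mathbf V'+\delta\boldsymbol\zeta\cdot(z'\delta\mathbf V-\mathbf V'\delta z).
$$

Each of these four terms is $\lesssim(\sigma+\Gamma)h$ in absolute value.

For the last term of (19), Eqs. (17) and (18) give

$$
\Big|\frac{d\ln J}{dv}\Big|+\Big|\frac{d\ln(K+J/2)}{dv}\Big|\lesssim\sigma+z. \tag{20}
$$

Since $JJ'\Gamma=J(K'+J'/2)+J'(K+J/2)$, the logarithmic derivative of this weight is $\lesssim\sigma+\Gamma$. Also $\Gamma|\delta\mathbf y|\,|d\,\delta\mathbf y/dv|\lesssim\Gamma h$. So free motion gives $dH/dv\lesssim(\sigma+\Gamma)H$.

To include forces, regard $\pi=(J,K,\mathbf P)$ as a vector in the Minkowski space with square $-2JK+\mathbf P^2$. Then $H=-\pi\cdot X$, where

$$
X=\pi'+\tfrac12|\delta\mathbf y|^2\,(J',\,J'+K',\,\mathbf 0)
$$

is future causal. Hence (9) applies. As $E\,d\lambda=(1+z)\,dv/\sqrt2$, the forces add $\lesssim\Gamma H$ to $dH/dv$. By the same inequality, (20) remains valid.

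**Summation.** Since $z\,dv=\Omega^2du$, we have shown that, for a constant $C_1\ge1$,

$$
dH\le C_1H\,(2\sigma\,dv+du+du').
$$

Give each particle the weight

$$
\varpi=\exp\Big[-C_1\Big(u+\int_{v_0}^v\sigma\,dv\Big)\Big].
$$

The sum $\sum_{i,j}\varpi_i\varpi_jH_{ij}$ then does not increase between vertices. It is unchanged at a vertex, where all participating particles have the same weight. By (ii), $\varpi$ lies between two positive constants in the whole region. This gives (2), exactly as in Sec. 3.

Likewise, for $C_1$ large enough, (20) shows that $\sum_i\varpi_i(K_i+J_i/2)$ can increase only when an initial particle enters. This sum is comparable to the total energy, which proves the second assertion.

It remains to allow $J=0$. Such a particle is a free photon moving along $Y$, with $v$ and $K$ constant during its whole flight. At each of the finitely many values of $v$ where this occurs, hold the other particles fixed and treat the flights and vertices in order of ancestry. During a flight, $H=KJ'(1+\frac12|\delta\mathbf y|^2)$ and $|d\mathbf y|=du$. Hence $dH\le H\,du$, and neither weighted sum increases. ∎

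## 9. Conclusion

We have proved kinematic censorship without assumptions of symmetry, field equations or energy conditions. In a compact region, the debris of a particle can collide only at energies of the order of its rest mass, however fast the particle moves and however many reactions take place. For several initial particles, the rest mass is replaced by the quantity $\mathcal M$ of Eq. (4).

When finite forces are allowed, this strong form of the principle is equivalent to the absence of imprisoned causal curves. The size of the curvature alone does not decide the matter. Collision energies diverge in finite proper time in the flat Misner space, while they remain bounded at a weak null singularity satisfying conditions (i) and (ii).

The constant in (2) depends on the region. Whether it stays bounded over an infinite time in a given black hole exterior is a separate question, which is not addressed here.

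## References

[1] T. Piran, J. Shaham and J. Katz, Astrophys. J. **196**, L107 (1975).

[2] M. Bañados, J. Silk and S. M. West, Phys. Rev. Lett. **103**, 111102 (2009).

[3] O. B. Zaslavskii, Acceleration of particles near the inner black hole horizon, arXiv:1110.5838.

[4] Yu. V. Pavlov and O. B. Zaslavskii, Kinematic censorship as a constraint on allowed scenarios of high energy particle collisions, arXiv:1805.07649.

[5] H. V. Ovcharenko and O. B. Zaslavskii, arXiv:2304.13087; arXiv:2402.17383.

[6] A. V. Toporensky and O. B. Zaslavskii, arXiv:2411.01989; A. V. Toporensky, P. Gusin, A. Radosz and O. B. Zaslavskii, arXiv:2609.14701.

[7] A. V. Toporensky and O. B. Zaslavskii, arXiv:2509.12485; arXiv:2603.20245.

[8] S. W. Hawking and G. F. R. Ellis, *The Large Scale Structure of Space-Time* (Cambridge University Press, 1973).

[9] H.-K. Chen, P.-P. Wang and C.-G. Shao, A global spin threshold for the collisional Penrose process in Kerr spacetime, arXiv:2612.41968.

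[10] J. Glimm, Commun. Pure Appl. Math. **18**, 697 (1965).

[11] E. Minguzzi, Non-imprisonment conditions on spacetime, arXiv:0712.3949.

[12] J. K. Beem, Commun. Math. Phys. **49**, 179 (1976).

[13] E. Minguzzi, Chronological spacetimes without lightlike lines are stably causal, arXiv:0806.0153.

[14] A. N. Bernal and M. Sánchez, Commun. Math. Phys. **257**, 43 (2005).

[15] S. K. Chakrabarti, R. Geroch and C. Liang, J. Math. Phys. **24**, 597 (1983).

[16] R. Penrose, Any space-time has a plane wave as a limit, in *Differential Geometry and Relativity* (Reidel, 1976).

[17] C. W. Misner, Taub-NUT space as a counterexample to almost anything, in *Relativity Theory and Astrophysics I* (American Mathematical Society, 1967).

[18] E. Poisson and W. Israel, Phys. Rev. D **41**, 1796 (1990); A. Ori, Phys. Rev. Lett. **67**, 789 (1991).

[19] M. Dafermos and J. Luk, The interior of dynamical vacuum black holes I, arXiv:1710.01722.

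[20] J. Luk, Weak null singularities in general relativity, arXiv:1311.4970.

[21] J. Luk and J. Sbierski, The formation of a weak null singularity in the interior of generic rotating black holes, arXiv:2604.04877.

[22] R. V. Mancheva, Contrasting behaviour of two spherically symmetric perfect fluids near a weak null singularity in a spherically symmetric black hole, arXiv:2603.18340.

[23] D. Shen, Y. Song and J. Wan, Weak null singularities for the Einstein–Vlasov system, arXiv:2611.15318.
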